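\documentclass[12pt]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\HH}{\mathbb H}
\newcommand{\Exp}{\operatorname{Exp}}

\begin{document}

\title[BvM for L\'evy processes]{Bernstein--von Mises theorems for L\'evy processes observed at low frequency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A L\'evy process on the real line is observed at times $\Delta,2\Delta,\dots,n\Delta$, with $\Delta>0$ fixed. It may have a Brownian component and jumps of infinite activity or infinite variation. We place a Gaussian prior, conditioned on positivity, on the drift, the volatility and the function $k$ in the L\'evy density $k(x)|x|^{-1-\gamma}w(x)$, where the index $\gamma$ and the tail weight $w$ are given. If the prior is smooth enough and the true triplet lies in its reproducing kernel Hilbert space, we prove that the entire posterior distribution is asymptotically Gaussian in total variation. This includes the severely ill-posed cases, in which the triplet can be recovered only at a logarithmic rate. We deduce that credible balls in every continuous seminorm, among them bands for the L\'evy density and intervals for the volatility, have at least nominal frequentist coverage. A linear parameter with values in a Banach space obeys an efficient Bernstein--von Mises theorem if and only if the Gaussian limit prescribed by the information bound exists. For gamma-type processes this gives a Bayesian Donsker theorem for the L\'evy measure up to the threshold of Nickl and Rei\ss.
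\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

L\'evy processes are the basic models for random motion with jumps, and in applications they are usually seen only at discrete times. When the distance between observations is fixed, recovering the L\'evy triplet is a nonlinear inverse problem. Its linearisation is a deconvolution with the law of the increments, so the process determines its own degree of ill-posedness \cite{BR06,NR09}. The problem is well-posed for compound Poisson processes and mildly ill-posed for processes of gamma type. It is severely ill-posed as soon as a Brownian or stable-like component is present. Bayes' formula treats all these cases alike, and one would like to know whether the uncertainty statements it produces can be believed.

Nickl and S\"ohl \cite{NS19} gave a positive answer for compound Poisson processes on the circle with intensity below $\pi/\Delta$. They proved supremum norm contraction rates and functional Bernstein--von Mises theorems for a uniform wavelet prior. Hellinger rates for compound Poisson processes are in \cite{GMS15}. Much less is known beyond this class. Belomestny, Gugushvili, Schauer and Spreij \cite{BGSS19} proved posterior consistency for gamma-type subordinators of known activity, and left contraction rates open. The rates in \cite{WM21} concern a Gibbs posterior, which does not use the likelihood. On the frequentist side, Nickl and Rei\ss\ \cite{NR12} proved a Donsker theorem for the L\'evy measure when the characteristic function decays more slowly than $|u|^{-1/2}$, and Trabs \cite{T15} showed that their estimator is efficient. Confidence sets based on spectral estimators are constructed in \cite{S14} for option data and in \cite{KK20} for high-frequency data. We know of no Bernstein--von Mises theorem, and no coverage guarantee, for a nonparametric posterior based on low-frequency observations of a L\'evy process that is not compound Poisson.

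This article proves such results on the real line, for any $\Delta$, in all three regimes. The main theorem approximates the whole posterior, in total variation, by the Gaussian posterior of the linearised problem. It therefore also applies to parameters that cannot be estimated at rate $n^{-1/2}$, such as the volatility and the L\'evy density. Coverage of credible sets, contraction rates and efficient functional limit theorems all follow from it.

There are two obstacles. First, changing the volatility or the activity of the small jumps makes the laws of the sample paths mutually singular, so the likelihood cannot be expanded through that of the continuous record. Second, existing proofs for nonlinear inverse problems \cite{NS19,MNP21,BP24} bound the linearisation error by a power of the estimation error. They need a polynomial contraction rate, and in the severely ill-posed cases there is none. We show that every small perturbation of the triplet acts on the law of an increment, up to a tiny error in total variation, like a perturbation of a \emph{finite} part of the L\'evy measure. The Poisson structure of that part then shows that the linearisation error is small \emph{relative to the linear term}. A logarithmic rate turns out to be enough to use such a bound.

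Several ingredients have precedents. Relative bounds of this kind are known in deterministic inverse problems as tangential cone conditions \cite{HNS95}. Replacing small jumps by a finite measure with the same moments is a device from the simulation of L\'evy-driven equations \cite{KOT14}. Gaussian approximations of posteriors governed by an effective dimension are studied in \cite{SP19}. Conservative coverage of credible intervals under undersmoothing was found in \cite{KVV11} for linear models, and in \cite{BP24} for nonlinear regression models with H\"older stability. Our preliminary localisation uses tests built from concentration inequalities, as in \cite{GN11,NS19}.

Section~\ref{sec:model} describes the model and the prior, and Section~\ref{sec:results} states the results. Section~\ref{sec:proofs} derives them from several auxiliary statements, which are proved in Sections~\ref{sec:score}--\ref{sec:lemmas}.

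\section{Model and prior}\label{sec:model}

\subsection{Basic definitions}

Let $X_1,\dots,X_n$ be the increments of a L\'evy process over consecutive intervals of length $\Delta$. Multiplying the triplet by $\Delta$, we may and do assume $\Delta=1$.

The set $S$ of jump sizes is an interval $(0,R_+)$, an interval $(-R_-,0)$, or the union of both, with $0<R_\pm\le\infty$. Fix $\gamma\in[-1,2)$ and $\eta_\pm>0$, and put
\[
w(x)=e^{-\eta_\pm|x|}\ \ (\pm x>0),\qquad \omega(x)=|x|^{-1-\gamma}w(x)1_S(x).
\]
The parameter is $\theta=(b,\sigma^2,k)$, where $k:S\to\R$. It has L\'evy density $\nu_\theta=k\omega$ and characteristic exponent
\[
\Psi_\theta(u)=ibu-\frac{\sigma^2u^2}{2}+\int\big(e^{iux}-1-iux1_{\{\gamma\ge1\}}\big)\nu_\theta(x)\,dx .
\]
We treat three models.
\begin{itemize}
\item[I.] \emph{Jump diffusions:} $\gamma\in[-1,2)$, and $b,\sigma^2,k$ are unknown. Put $\kappa=2$.
\item[II.] \emph{Stable-like processes:} $\gamma\in(0,2)$, $\sigma^2=0$, and $b,k$ are unknown. Put $\kappa=\gamma$.
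\item[III.] \emph{Gamma-type ($\gamma=0$) and compound Poisson ($\gamma<0$) processes:} $b=\sigma^2=0$, and $k$ is unknown.
\end{itemize}
The exponent is linear in $\theta$, so we let the unknown components take either sign. For an integer $a\ge1$ define
\[
\|\theta\|_\infty=|b|+|\sigma^2|+\sup_S|k|,\qquad
\|\theta\|_E=\|\theta\|_\infty+\max_{1\le j\le a}\sup_S|k^{(j)}|/w .
\]
Let $E_\infty$ and $E$ be the Banach spaces on which these norms are finite, with $k$ measurable and $k\in C^a(S)$ respectively. The function $k$ need not be continuous across the origin. The parameter set $\Theta$ consists of those $\theta\in E$ with $\inf_Sk>0$ and, in Model I, $\sigma^2>0$. It is open in $E$.

We write $P_\theta$ for the law with characteristic function $\varphi_\theta=e^{\Psi_\theta}$. The data are generated by $\theta_0\in\Theta$, and the subscript $0$ refers to $\theta_0$. In Model III put $\beta=k_0(0+)+k_0(0-)$ if $\gamma=0$, omitting a side that is absent from $S$, and $\beta=0$ if $\gamma<0$. This degree of ill-posedness is itself unknown. Splitting the integral in $\Psi_\theta$ at $|x|=1/|u|$ gives $|\Psi_h(u)|\le C(1+u^2)\|h\|_\infty$ for $h\in E_\infty$, and
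\begin{equation}\label{decay}
\begin{aligned}
ce^{-C|u|^\kappa}\le|\varphi_\theta(u)|&\le Ce^{-c|u|^\kappa}&&\text{in Models I and II, for $\|\theta-\theta_0\|_\infty\le c$,}\\
|\varphi_0(u)|&\ge c(1+|u|)^{-\beta}&&\text{in Model III.}
\end{aligned}
\end{equation}
For the last bound with $\gamma=0$, note that $\nu_0(x)-k_0(0\pm)/|x|$ is integrable near $0\pm$.

Constants $c,C>0$, and those implied by $\lesssim$, may depend on fixed objects such as the model, $a$, $\theta_0$ and the prior, and may change from line to line. Estimates involving $n$ are asserted for large $n$. The symbols $O_P,o_P$ refer to sampling from $P_0$. We write $\|\cdot\|_p$, $p<\infty$, for the norm of $L^p(P_0)$, and $\|\cdot\|_{TV}$ for the total variation norm. The Fourier transform is $\hat g(u)=\int e^{iux}g(x)dx$, and $H^s$ is the Sobolev space on $\R$.

\subsection{Likelihood, prior and posterior}

For $\theta\in\Theta$ the law $P_\theta$ has a density $p_\theta$ with respect to the sum of Lebesgue measure and $\delta_0$ \cite[Section 27]{Sa99}. We choose it jointly measurable in $(\theta,x)$ and put $\ell_n(\theta)=\sum_i\log p_\theta(X_i)$. Let $\Gamma$ be a centred Gaussian Radon measure on $E$, with infinite-dimensional reproducing kernel Hilbert space (RKHS) $\HH$. The prior is $\Pi=\Gamma(\cdot\,|\,\Theta)$, and the posterior is
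\[
d\Pi(\theta\,|\,X)=\frac{e^{\ell_n(\theta)}1_\Theta(\theta)\,d\Gamma(\theta)}{\int_\Theta e^{\ell_n}\,d\Gamma},\qquad X=(X_1,\dots,X_n).
\]
Its mean, a Bochner integral in $E$, is denoted by $\bar\theta_n$. The prior does not depend on $n$.

\begin{assumption}\label{ass}
We have $\theta_0\in\HH\cap\Theta$ and $a\ge a_0$. Here $a_0<\infty$ is the number defined in Section~\ref{sec:aux}; it depends only on $\kappa$ in Models I and II, and only on $\beta$ in Model III.
\end{assumption}

The assumption implies $\Gamma(\Theta)>0$. For an example, let the unknown scalar parameters be standard normal. On a bounded component of $S$ let $k$ be a Mat\'ern process with RKHS $H^s$, $s>a+1/2$. On an unbounded component let $k=g\circ w$, where $g$ is such a process on $[0,1]$. Then $\theta_0\in\HH$ just means that $k_0$, respectively $g_0$, has Sobolev smoothness $s$. Functions $k_0$ that are constant on each half-line already give the gamma, variance gamma, inverse Gaussian and CGMY processes and Kou's jump diffusion. A prior with $C^\infty$ sample paths meets the condition on $a$ in every model.

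\section{Main results}\label{sec:results}

\subsection{Information geometry of the L\'evy model}

\begin{proposition}[Score operator]\label{prop:score}
There is a bounded linear operator $A:E_\infty\to L^4(P_0)$ such that
\begin{equation}\label{score}
\int e^{iux}Ah(x)\,dP_0(x)=\Psi_h(u)\varphi_0(u),\qquad u\in\R,\ h\in E_\infty .
\end{equation}
\end{proposition}

In particular $Ah$ has mean zero. Proposition~\ref{prop:exp} below gives the LAN expansion
\[
\ell_n(\theta_0+h/\sqrt n)-\ell_n(\theta_0)=\frac1{\sqrt n}\sum_{i=1}^nAh(X_i)-\frac12\|Ah\|_2^2+o_P(1),\qquad h\in E,
\]
so $\|Ah\|_2^2$ is the Fisher information in direction $h$.

The operator $A$ is injective on $E$, by \eqref{score} and the uniqueness of the L\'evy--Khintchine representation. Since $\int\|A\theta\|_2^2d\Gamma<\infty$, it is Hilbert--Schmidt from $\HH$ to $L^2(P_0)$. Hence there are an orthonormal basis $(e_j)$ of $\HH$, orthonormal centred functions $f_j\in L^2(P_0)$ and numbers $\lambda_1\ge\lambda_2\ge\dots>0$ with
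\[
Ae_j=\sqrt{\lambda_j}f_j,\qquad\sum_j\lambda_j<\infty .
\]
Let $\HH_n$ be $\HH$ with the norm $\|h\|_{\HH_n}^2=\|h\|_\HH^2+n\|Ah\|_2^2$. It has the orthonormal basis $h_j=(1+n\lambda_j)^{-1/2}e_j$. Put
\[
v_j=\frac{n\lambda_j}{1+n\lambda_j},\qquad W_j=\frac1{\sqrt n}\sum_{i=1}^nf_j(X_i).
\]
With $(g_j)$ independent standard normal variables, independent of the data, define
\[
Z_n=\sum_jg_jh_j,\qquad\hat\theta_n=\theta_0+\sum_j\sqrt{v_j}\,W_jh_j .
\]
Thus $Z_n$ is the centred Gaussian variable in $E$ whose precision is the prior precision plus $n$ times the Fisher information.

\subsection{A Bernstein--von Mises theorem in total variation}

\begin{theorem}\label{thm:tv}
In each of Models I, II and III, under Assumption~\ref{ass},
\[
\big\|\Pi(\cdot\,|\,X)-\mathcal L(\hat\theta_n+Z_n\,|\,X)\big\|_{TV}\to0
\]
in $P_0$-probability as $n\to\infty$.
\end{theorem}

No truncation, projection or weakening of the topology is involved: the approximation is uniform over all Borel sets of triplets.

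\subsection{Credible sets and supremum norm contraction rates}

Let $|\cdot|_*$ be a continuous seminorm on $E$ that does not vanish identically on $\HH$, and let $0<\alpha<1$. Let $R_n$ be the smallest radius for which
\[
\mathcal C_n=\{\theta:|\theta-\bar\theta_n|_*\le R_n\}
\]
has posterior probability at least $1-\alpha$.

\begin{theorem}\label{thm:cov}
Grant Assumption~\ref{ass}.

(a) For every such seminorm, $\liminf_nP_0^n(\theta_0\in\mathcal C_n)\ge1-\alpha$ and $R_n=O_P(\E|Z_n|_*)$.

(b) Let $|\theta|_*=\sup_I|k|$ for a compact interval $I\subset S$, and put
\[
r_n=(\log n)^{-a/\kappa}\ \text{ in Models I and II},\qquad r_n=\Big(\frac{\log n}n\Big)^{\frac a{2a+2\beta+1}}\ \text{ in Model III}.
\]
Then $R_n=O_P(r_n)$, and $\Pi(\sup_I|k-k_0|>M_nr_n\,|\,X)=o_P(1)$ whenever $M_n\to\infty$.
\end{theorem}

The choices $|\theta|_*=|\sigma^2|$, $|b|$ and $\sup_S|k|$ in (a) give confidence intervals for the volatility and the drift, and a confidence band for the L\'evy density over the whole of $S$. The radius is calibrated by the posterior alone and is not inflated. The rates in (b) are the usual ones for deconvolving a function with $a$ derivatives \cite{LN11}. We do not claim that they are optimal over the smaller class $\HH$.

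\subsection{Bernstein--von Mises theorems for functionals of the triplet}

Let $L$ be a bounded linear map from $E$ to a separable Banach space $\mathbb B$. We call $L$ \emph{regular} if the series
\[
\mathbb G_L=\sum_jg_j\lambda_j^{-1/2}Le_j
\]
converges almost surely in $\mathbb B$. For real-valued $L$ this says that
\[
\sum_j\frac{(Le_j)^2}{\lambda_j}=\sup_{0\ne h\in\HH}\frac{(Lh)^2}{\|Ah\|_2^2}<\infty ,
\]
that is, the Cram\'er--Rao bound is finite. In general $\mathbb G_L$ is the optimal limit in the convolution theorem for the tangent space $\HH$ \cite[Section 3.11]{VW96}. If $\HH$ is $\|\cdot\|_\infty$-dense in $E$, as for the Mat\'ern priors above, and $L$ is $\|\cdot\|_\infty$-continuous, then this is the bound for the full model. Write $d_{BL}$ for the bounded Lipschitz metric on laws in $\mathbb B$.

\begin{theorem}\label{thm:func}
Grant Assumption~\ref{ass}. If $L$ is regular, then
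\[
d_{BL}\big(\mathcal L(\sqrt n\,L(\theta-\bar\theta_n)\,|\,X),\ \mathcal L(\mathbb G_L)\big)=o_P(1)
\quad\text{and}\quad
\sqrt n\,L(\bar\theta_n-\theta_0)\to^d\mathbb G_L .
\]
If also $\mathbb G_L\ne0$, the credible balls for $|\theta|_*=\|L\theta\|_{\mathbb B}$ have coverage tending to $1-\alpha$.

Conversely, suppose that for some random centring $T_n$ the posterior law of $\sqrt n(L\theta-T_n)$ converges weakly, in probability, to a fixed law on $\mathbb B$. Then $L$ is regular.
\end{theorem}

Define the tail function by $T_\theta(t)=\int_t^\infty\nu_\theta$ for $t>0$ and $T_\theta(t)=\int_{-\infty}^t\nu_\theta$ for $t<0$.

\begin{corollary}\label{cor}
Under Assumption~\ref{ass} the following maps are regular for the supremum norm, so that Theorem~\ref{thm:func} applies to them:
\begin{itemize}
\item[(i)] in all three models, $\theta\mapsto(\Psi_\theta(u):|u|\le U)$, for any $U>0$;
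\item[(ii)] in Model III with $\beta<1/2$, $\theta\mapsto(T_\theta(t):|t|\ge\zeta)$, for any $\zeta>0$.
\end{itemize}
\end{corollary}

Part (ii) is the Bayesian counterpart of the Donsker theorem of \cite{NR12}. In the original time scale its condition for $\gamma=0$ reads $\Delta(k_0(0+)+k_0(0-))<1/2$. This is the condition of \cite{NR12}, where it is noted that it cannot be improved for gamma processes.

\subsection{Concluding remarks}

\textbf{Regularity.} The value of $a_0$ produced by the proof is very large, and we have not tried to reduce it. So our results do not contain those of \cite{NS19}, which need only smoothness above $5/2$. The condition $\theta_0\in\HH$ is a form of undersmoothing. Without a condition of this type, coverage can fail even in linear Gaussian models \cite{KVV11}.

\smallskip
\textbf{Known structure.} The index $\gamma$, the set $S$, the weight $w$ and the presence of a Brownian part are specified in advance. Some restriction on the small jumps is needed to separate them from the volatility \cite{NR09}. We leave open the case of unknown $\gamma$.

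\smallskip
\textbf{The scale of the prior.} The prior is Gaussian on the scale on which the exponent is linear. A link function such as $k=e^g$ would add a quadratic term that is only logarithmically small in Models I and II, and our proof does not cover it.

\section{Proofs of the main theorems}\label{sec:proofs}

We use the following facts about centred Gaussian variables $Z$ in a separable Banach space \cite{B98,GN16,LT91}. The norm of $Z$ has sub-Gaussian tails (Fernique), and the RKHS embeds continuously. For a closed symmetric convex set $\mathcal C$, the probability $P(Z+tz\in\mathcal C)$ is non-increasing in $|t|$; hence $P(Z\in\mathcal C)$ decreases when the covariance increases (Anderson). A series of independent centred Gaussian variables converges almost surely if its partial sums are tight (It\^o--Nisio).

\subsection{Localisation and expansion of the likelihood}\label{sec:aux}

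We introduce an effective dimension $N$ and a frequency cut-off $K$. Put $D=7/(\kappa\wedge1)$ in Models I and II, $D=2$ in Model III, and $B=4D+7$. Then set
\[
\begin{array}{llll}
\text{I, II:}&N=(\log n)^{D+2},&K=(\log n)^{1/3},&a_0=6(D+2)(3B+6);\\[2pt]
\text{III:}&N=n^{3/a_0},&K=N,&a_0=3(15B+30+8\beta).
\end{array}
\]
By \eqref{decay}, in all cases
\begin{equation}\label{NK}
\log n\le N,\quad K^{1/2}N^{3B+5}\le n^{1/5},\quad K^{a/2}\ge N^{3B+6},\quad\inf_{|u|\le K}|\varphi_0(u)|\ge n^{-1/8}.
\end{equation}

\begin{lemma}\label{lem:dim}
There is $d\le N/\log n$ with $\sum_{j>d}n\lambda_j\le1/n$. Consequently $\sum_jv_j\le\sum_j\log(1+n\lambda_j)\lesssim N$.
\end{lemma}

\begin{lemma}[Stability]\label{lem:stab}
(a) If $\|h\|_E\le N$ and $\sup_{|u|\le K}|\Psi_h(u)|\le n^{-1/5}$, then $\|h\|_\infty\le N^{-B}$.

(b) In Model III, $\|x\nu_h\|_{H^{-\beta}}\lesssim\|Ah\|_2$ for all $h\in E$.
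\end{lemma}

By \eqref{score} we have $|\Psi_h(u)|\le\|Ah\|_2/|\varphi_0(u)|$. So (a) and \eqref{NK} give
\begin{equation}\label{linstab}
\|h\|_E\le N\ \text{ and }\ n\|Ah\|_2^2\le N^2\quad\Longrightarrow\quad\|h\|_\infty\le N^{-B}.
\end{equation}

The next proposition is the central estimate. In Models I and II it applies on a neighbourhood of $\theta_0$ whose radius is only a negative power of $\log n$.

\begin{proposition}[Relative linearisation]\label{prop:cone}
Let $\|h\|_\infty\le N^{-B}$, $\theta=\theta_0+h$ and $y=p_\theta/p_0-1$. There is a Borel set $\mathcal X\subset\{p_0>0\}$ with $P_0(\mathcal X^c)+P_\theta(\mathcal X^c)\le e^{-N^2}$ such that
\[
|y|+|Ah|\le N^{-6}\ \text{ on }\mathcal X,\qquad\|(y-Ah)1_{\mathcal X}\|_2\le N^{-6}\|Ah\|_2+e^{-N^2}.
\]
\end{proposition}

Fix a version of $Ah(x)$ that is jointly measurable for $h$ in the separable support of $\Gamma$, and put
\[
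L_n(h)=\ell_n(\theta_0+h)-\ell_n(\theta_0),\qquad G_n(h)=\sum_{i=1}^nAh(X_i)-\frac n2\|Ah\|_2^2,
\]
with $L_n(h)=-\infty$ if $\theta_0+h\notin\Theta$.

\begin{proposition}\label{prop:exp}
There is a constant $C_*$ such that, for every $h\in E$ with $\|h\|_\infty\le N^{-B}$, the inequality
\begin{equation}\label{exp}
|L_n(h)-G_n(h)|\le C_*N^{-6}\big(n\|Ah\|_2^2+N^2\big)
\end{equation}
holds with probability at least $1-e^{-N^2/2}$ under both $P_0^n$ and $P_{\theta_0+h}^n$.
\end{proposition}

\subsection{Proof of Theorem \ref{thm:tv}}\label{sec:tv}

Call a random sequence \emph{negligible} if it is $O_P(e^{-cN^2})$ for some $c>0$. This property survives multiplication by $e^{O_P(N)}$, and so by powers of $n$. Let $\Gamma_0$ be the law of $h=\theta-\theta_0$ under $\Gamma$.

\emph{Step 1: the linearised posterior.} Write $\theta_0=\sum_j\theta_{0j}e_j$. Under $\Gamma_0$ the coordinates $t_j$ of $h=\sum_jt_je_j$ are independent $N(-\theta_{0j},1)$, and
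\[
G_n(h)=\sum_j\big(\sqrt{n\lambda_j}\,W_jt_j-n\lambda_jt_j^2/2\big)
\]
almost surely. Completing squares gives, for $\vartheta>0$,
\begin{multline}\label{gauss}
\int\exp\Big(\sum_iAh(X_i)-\frac{\vartheta n}2\|Ah\|_2^2\Big)d\Gamma_0\\
=e^{-\|\theta_0\|_\HH^2/2}\prod_j(1+\vartheta n\lambda_j)^{-1/2}\exp\frac{(\sqrt{n\lambda_j}\,W_j-\theta_{0j})^2}{2(1+\vartheta n\lambda_j)} .
\end{multline}
By Lemma~\ref{lem:dim}, $I_n=\int e^{G_n}d\Gamma_0\ge e^{-CN}$. The same computation shows that $\mathcal G_n=I_n^{-1}e^{G_n}\Gamma_0$ is the conditional law of $m_n+Z_n$ given $X$, where
\[
m_n=\hat\theta_n-\theta_0-z_n,\qquad z_n=\sum_j\frac{\theta_{0j}}{1+n\lambda_j}e_j .
\]
Since $\E W_j^2=1$ and all $\lambda_j$ are positive,
\begin{equation}\label{bias}
\|z_n\|_{\HH_n}^2=\sum_j\frac{\theta_{0j}^2}{1+n\lambda_j}\to0,\qquad\|m_n\|_{\HH_n}^2=O_P(N).
\end{equation}
The RKHS of $Z_n$ is $\HH_n$, so a shift by $z_n$ changes its law by $o(1)$ in total variation. It therefore suffices to compare the posterior law of $h$ with $\mathcal G_n$. Define
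\begin{gather*}
U_n=\{h:\|h\|_\infty\le N^{-B}\},\qquad V_n=\{h\in U_n:\eqref{exp}\text{ holds}\},\\
B_n=\{h\in V_n:n\|Ah\|_2^2\le N^2\}.
\end{gather*}
The last two sets depend on the data.

\emph{Step 2: $\mathcal G_n(B_n^c)$ is negligible.} Let $\mathcal N_n$ be the law of $Z_n$. By the inequalities of Anderson and Fernique, $\mathcal N_n(\|h\|_E>N)\lesssim e^{-cN^2}$. Since $n\|AZ_n\|_2^2=\sum_jv_jg_j^2$,
\[
\mathcal N_n(n\|Ah\|_2^2>N^2)\le e^{-N^2/4}\prod_j(1-v_j/2)^{-1/2}\le e^{-N^2/4+CN}.
\]
By \eqref{linstab}, $\mathcal N_n(U_n^c)\lesssim e^{-cN^2}$. The measure $\mathcal N_n$ is not random, so Fubini's theorem and Proposition~\ref{prop:exp} give $\E_0\,\mathcal N_n(U_n\setminus V_n)\le e^{-N^2/2}$. Thus $\mathcal N_n(B_n^c)$ is negligible. The Cameron--Martin formula and the Cauchy--Schwarz inequality yield
\[
\mathcal G_n(B_n^c)\le\exp\big(\|m_n\|_{\HH_n}^2/2\big)\,\mathcal N_n(B_n^c)^{1/2},
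\]
which is negligible by \eqref{bias}.

\emph{Step 3: $\int_{B_n^c}e^{L_n}d\Gamma_0$ is negligible.} For every event $F$ and $\theta_0+h\in\Theta$ we have $\E_0[e^{L_n(h)}1_F]\le P_{\theta_0+h}^n(F)$. We cover $B_n^c$ by four sets.

(i) The integral over $\{\|h\|_E>N\}$ has expectation at most $\Gamma_0(\|h\|_E>N)\lesssim e^{-cN^2}$.

(ii) Let $\|h\|_E\le N$, $h\notin U_n$ and $\theta=\theta_0+h\in\Theta$. We claim that $|\varphi_\theta(u)-\varphi_0(u)|>n^{-1/3}$ for some $|u|\le K$. Otherwise \eqref{NK} gives $|e^{\Psi_h}-1|\le n^{-5/24}$ on $[-K,K]$. As $\Psi_h$ is continuous and vanishes at $0$, this forces $|\Psi_h|\le n^{-1/5}$ there, contrary to Lemma~\ref{lem:stab}(a).

Let $\varphi_n$ be the empirical characteristic function and
\[
\Omega_n=\Big\{\sup_{|u|\le K}|\varphi_n(u)-\varphi_0(u)|\le n^{-1/3}/2\Big\}.
\]
Hoeffding's inequality at the point $u$ just found gives $P_\theta^n(\Omega_n)\le4e^{-cn^{1/3}}$. The same inequality on a grid of mesh $1/n$, with $\sup|\varphi_n'|\le n^{-1}\sum_i|X_i|=O_P(1)$, gives $P_0^n(\Omega_n)\to1$. Hence the integral over these $h$ is negligible.

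(iii) The integral over $U_n\setminus V_n$ has expectation at most $e^{-N^2/2}$, by Proposition~\ref{prop:exp} under $P_{\theta_0+h}^n$.

(iv) On $V_n\setminus B_n$ we have $n\|Ah\|_2^2>N^2$, so \eqref{exp} gives
\[
L_n\le G_n+\tfrac14n\|Ah\|_2^2\le G_n+\tfrac38n\|Ah\|_2^2-N^2/8 .
\]
By \eqref{gauss} with $\vartheta=1/4$, the integral is at most $\exp(2\|m_n\|_{\HH_n}^2-N^2/8)$, which is negligible.

\emph{Step 4.} Put $\psi_n=e^{L_n-G_n}1_{B_n}-1$. On $B_n$ we have $|\psi_n|\lesssim N^{-4}$, so Step 2 gives $\|\psi_n\|_{L^2(\mathcal G_n)}=O_P(N^{-4})$. Moreover
\begin{equation}\label{decomp}
I_n^{-1}e^{L_n}\Gamma_0=(1+\psi_n)\,\mathcal G_n+I_n^{-1}1_{B_n^c}e^{L_n}\Gamma_0 ,
\end{equation}
and the last measure has negligible mass by Step 3. The left side therefore has mass $1+O_P(N^{-4})$. After normalisation it is the posterior law of $h$, which is thus within $O_P(N^{-4})$ of $\mathcal G_n$ in total variation. \qed

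\subsection{The posterior mean}

Call an $E$-valued random sequence a \emph{remainder} if it is the sum of a term of $\HH_n$-norm $O_P(1/N)$ and a term of $E$-norm $o_P(1/n)$.

\begin{lemma}\label{lem:mean}
The sequence $\bar\theta_n-\theta_0-m_n$ is a remainder. On an extension of the probability space there are independent standard normal variables $(g_{nj})_{j\ge1}$ such that, with $\Xi_n=\sum_j\sqrt{v_j}\,g_{nj}h_j$, the sequence $m_n-(\Xi_n-z_n)$ is a remainder.
\end{lemma}

\begin{proof}
By \eqref{decomp}, up to a factor $1+o_P(1)$ the first sequence equals
\[
\int(h-m_n)\psi_n\,d\mathcal G_n+I_n^{-1}\int_{B_n^c}(h-m_n)e^{L_n}d\Gamma_0 .
\]
The coordinates of $h-m_n$ in the basis $(h_j)$ are orthonormal in $L^2(\mathcal G_n)$. By Bessel's inequality the first term has $\HH_n$-norm $O_P(N^{-4})$. The second term has negligible $E$-norm, by the Cauchy--Schwarz inequality, Step 3, \eqref{bias} and $\E_0\int\|h\|_E^2e^{L_n}d\Gamma_0\le C$.

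For the second claim we use Yurinskii's coupling \cite[Chapter 10, Theorem 10]{P02}. It states that for independent centred vectors $\xi_i\in\R^d$ and $\delta>0$ there is a centred Gaussian vector $T$ with the covariance of $\sum_i\xi_i$ such that
\[
P\Big(\Big|\sum_i\xi_i-T\Big|>3\delta\Big)\le Ct\Big(1+\frac{|\log t|}d\Big),\qquad t=d\,\delta^{-3}\sum_i\E|\xi_i|^3,
\]
with $C$ universal. Take $d$ from Lemma~\ref{lem:dim}, $\delta=1/N$ and $\xi_i=(Ah_j(X_i))_{j\le d}$. Then $\sum_i\xi_i=(\sqrt{v_j}W_j)_{j\le d}$. Since $\|h_j\|_{\HH_n}=1$, \eqref{linstab} shows that Proposition~\ref{prop:cone} applies to $h_j$. With H\"older's inequality on $\mathcal X^c$ it gives
\[
\E_0|Ah_j|^3\le N^{-6}/n+Ce^{-N^2/4}\le2N^{-6}/n .
\]
Hence $t\le2d^{5/2}N^{-3}\to0$. Write $T=(\sqrt{v_j}g_{nj})_{j\le d}$ and choose the remaining $g_{nj}$ independently. The coordinates $j>d$ contribute at most $4\sum_{j>d}v_j\le4/n$ to the expected squared $\HH_n$-norm of $m_n-\Xi_n+z_n$.
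\end{proof}

\subsection{Proof of Theorem \ref{thm:cov}}

(a) Put $F_n(r)=P(|Z_n|_*\le r)$ and $s_n=\sup\{|h|_*:\|h\|_{\HH_n}\le1\}$. Some $e_j$ has $|e_j|_*>0$, so $s_n\gtrsim n^{-1/2}$. Every remainder therefore has seminorm $O_P(s_n/N)$. By the Hahn--Banach theorem there is a linear functional $\ell$ with $|\ell|\le|\cdot|_*$ such that $\ell(Z_n)$ has standard deviation at least $s_n/2$. Hence
\begin{equation}\label{weakvar}
F_n(r)\le2r/s_n,\qquad s_n\lesssim\E|Z_n|_* .
\end{equation}
By Section~\ref{sec:tv} and Markov's inequality, the ball with centre $\theta_0+m_n$ and radius $2\E|Z_n|_*/\alpha$ has posterior mass at least $1-\alpha/2-o_P(1)$. Lemma~\ref{lem:mean} and \eqref{weakvar} now give $R_n=O_P(\E|Z_n|_*)$.

Theorem~\ref{thm:tv} and Anderson's inequality give $F_n(R_n)\ge1-\alpha-o_P(1)$. Fix $0<p<1-\alpha$ and let $\varrho_n=\min\{r:F_n(r)\ge p\}$. Then $R_n\ge\varrho_n$ with probability tending to one, and $\varrho_n\ge ps_n/2$ by \eqref{weakvar}. With $\delta=N^{-3/4}$, remainders have seminorm $o_P(\delta\varrho_n)$. By Lemma~\ref{lem:mean},
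\[
P_0^n(\theta_0\in\mathcal C_n)\ge P(|Y|_*\le\varrho_n)-o(1),\qquad Y=\frac{\Xi_n-z_n}{1-\delta}.
\]
It remains to show that $P(|Y|_*\le\varrho_n)\ge F_n(\varrho_n)-o(1)$.

We work with coordinates in the basis $(h_j)$, in which $Z_n$ is standard normal. Call $j$ low if $v_j\ge1/2$, and high otherwise. By Lemma~\ref{lem:dim} there are at most $N$ low indices. Let $Y'$ be centred Gaussian with independent coordinates, of variance $v_j$ for low $j$ and $v_j/(1-\delta)^2\le3/4$ for high $j$. Let $z$ be the high part of $z_n/(1-\delta)$. The variables $Y$ and $Y'-z$ differ in law only in the low coordinates, and their Kullback--Leibler divergence is $O(N\delta^2+\|z_n\|_{\HH_n}^2)=o(1)$. So we may replace $Y$ by $Y'-z$.

If $z=0$, Anderson's inequality finishes the argument. Otherwise let $\varepsilon=\|z\|_{\HH_n}$, which tends to zero by \eqref{bias}, and let $g$ be an independent standard normal variable. The covariance of $Y'+gz/(2\varepsilon)$ is dominated by that of $Z_n$. Using both forms of Anderson's inequality,
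\[
F_n(\varrho_n)\le P\big(|Y'+gz/(2\varepsilon)|_*\le\varrho_n\big)\le P(|g|\le2\varepsilon)+P(|Y'-z|_*\le\varrho_n).
\]
Thus the lower limit of the coverage is at least $p$, and we let $p\uparrow1-\alpha$.

(b) Choose $\chi\in C_c^\infty(S)$ equal to one on $I$. Choose a Schwartz function $\phi$ such that $\hat\phi$ is supported in $[-1,1]$ and equals one near zero, and put $\phi_t=t^{-1}\phi(\cdot/t)$. Then
\[
|h|_*\lesssim t^a\|h\|_E+\sup_{x\in I}|\ell_x(h)|,\qquad\ell_x(h)=\phi_t*(\chi\nu_h)(x),
\]
and $\E\|Z_n\|_E\le C$ by Anderson's inequality.

In Model III, Lemma~\ref{lem:stab}(b) gives $\|\chi\nu_h\|_{H^{-\beta}}\lesssim\|Ah\|_2\le n^{-1/2}\|h\|_{\HH_n}$. So $\ell_x(Z_n)$ has standard deviation at most $Cn^{-1/2}t^{-\beta-1/2}$, and $\ell_x(Z_n)-\ell_{x'}(Z_n)$ has standard deviation at most $Cn^{-1/2}t^{-\beta-3/2}|x-x'|$. Dudley's entropy bound yields
\[
\E|Z_n|_*\lesssim t^a+t^{-\beta-1/2}\sqrt{\log(1/t)/n},
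\]
and we take $t=r_n^{1/a}$.

In Models I and II take $t=C'(\log n)^{-1/\kappa}$. For $C'$ large, \eqref{decay} and \eqref{score} give $|\Psi_h(v)|\le n^{1/4}\|Ah\|_2$ for $|v|\le2/t$. Fourier inversion gives $\widehat{\chi\nu_h}(u)=(2\pi)^{-1}\int\hat\chi(u-v)\Psi_h(v)dv$. Since $\hat\chi$ decays rapidly, this is at most $Cn^{1/4}\|Ah\|_2+Ct^{a+1}\|h\|_\infty$ in modulus for $|u|\le1/t$. As $\E\|AZ_n\|_2^2\lesssim N/n$, we obtain $\E|Z_n|_*\lesssim t^a+t^{-1}N^{1/2}n^{-1/4}\lesssim r_n$.

In both cases $R_n=O_P(r_n)$ by (a). If $\theta_0\in\mathcal C_n$, the ball of radius $2R_n$ around $\theta_0$ has posterior mass at least $1-\alpha$. Since $\alpha$ is arbitrary, the contraction statement follows. \qed

\subsection{Proof of Theorem \ref{thm:func} and Corollary \ref{cor}}

Put $y_j=\lambda_j^{-1/2}Le_j$. Then
\[
\sqrt n\,LZ_n=\sum_j\sqrt{v_j}\,g_jy_j,\qquad\sqrt n\,L\Xi_n=\sum_jv_jg_{nj}y_j ,
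\]
and $v_j\uparrow1$ for each $j$. Let $L$ be regular. By Anderson's inequality the tails of both series are dominated in mean norm by those of $\mathbb G_L$, so both converge in law to $\mathbb G_L$. For $h=\sum_jt_je_j\in\HH$ we have $Lh=\E[\mathbb G_L\sum_j\sqrt{\lambda_j}t_jg_j]$, whence
\[
\sqrt n\|Lh\|_{\mathbb B}\lesssim\sqrt n\|Ah\|_2\le\|h\|_{\HH_n}.
\]
So $\sqrt n\,L$ maps $z_n$ and every remainder to $o_P(1)$. The two limits now follow from Theorem~\ref{thm:tv} and Lemma~\ref{lem:mean}. If $\mathbb G_L\ne0$, the distribution function of its norm is continuous and strictly increasing on $[0,\infty)$. Then $\sqrt nR_n$ converges in probability to its $(1-\alpha)$-quantile, which gives exact coverage.

For the converse, use Theorem~\ref{thm:tv} and take the difference of two independent posterior draws. This shows that the non-random laws of $\sqrt{2n}\,LZ_n$ converge weakly, so they are tight. Given $\varepsilon>0$, choose a compact symmetric convex set $\mathcal C$ with $P(\sqrt n\,LZ_n\in\mathcal C)\ge1-\varepsilon$ for all $n$. By Anderson's inequality the same bound holds for $\sum_{j\le J}\sqrt{v_j}g_jy_j$. Letting $n\to\infty$, it holds for $\sum_{j\le J}g_jy_j$, for every $J$. The It\^o--Nisio theorem shows that $L$ is regular.

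For the corollary, suppose that $L$ takes values in the continuous functions on a compact interval, and that for some $c>0$
\begin{equation}\label{holder}
|Lh(t)|\lesssim\|Ah\|_2,\qquad|Lh(t)-Lh(t')|\lesssim|t-t'|^c\|Ah\|_2 .
\end{equation}
Then the Gaussian process $\sum_jg_jy_j(t)$ has a continuous version by Kolmogorov's criterion. Its partial sums are tight by Anderson's inequality, so $L$ is regular. In case (i), \eqref{holder} follows from \eqref{score}, since $P_0$ has a second moment.

In case (ii), $T_h(t)=\int x\nu_h(x)\,\chi_t(x)\,dx$, where $\chi_t=x^{-1}1_{[t,\infty)}$ for $t>0$ and $\chi_t=x^{-1}1_{(-\infty,t]}$ for $t<0$. For $|t|\ge\zeta$ these functions are bounded in $L^2$ and in total variation, hence in $H^{\beta'}$ for any $\beta'\in(\beta,1/2)$. Also $\|\chi_t-\chi_{t'}\|_{L^2}^2=|1/t-1/t'|$. Interpolation gives $\|\chi_t-\chi_{t'}\|_{H^\beta}\lesssim|1/t-1/t'|^c$. By Lemma~\ref{lem:stab}(b), \eqref{holder} holds in the variable $1/t\in[-1/\zeta,1/\zeta]$, with the value zero at $1/t=0$. \qed

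\section{Proof of Proposition \ref{prop:score}}\label{sec:score}

\subsection{Reduction to perturbations of finite activity}

For $q\in L^1(\R)$ put
\[
H_q=q-\delta_0\int q,\qquad\Exp(q)=\sum_{j\ge0}\frac{H_q^{*j}}{j!}.
\]
Convolution with $\Exp(q)$ adds $\hat q(u)-\hat q(0)$ to the characteristic exponent. In particular $\Exp(q)*P_0$ is a probability measure if $|q|\le\nu_0$.

\begin{lemma}\label{lem:sur}
For every sufficiently large real $M$ there are a function $0\le\mu\le\nu_0$ with $\bar\mu=\int\mu\le M^D$, and a linear map $h\mapsto q_h$ on $E_\infty$ with $|q_h|\le M^D\|h\|_\infty\,\mu$, such that
\[
\|P_{\theta_0+h}-\Exp(q_h)*P_0\|_{TV}\le e^{-M}\qquad\text{whenever }\|h\|_\infty\le M^{-D}.
\]
In Models I and II the map has rank at most $M^D$.
\end{lemma}

\begin{proof}
Fix $0<r\le1/2$ such that each component of $S$ has length at least $2r$.

\emph{Model III.} If $\gamma<0$, take $\mu=\nu_0$ and $q_h=\nu_h$; the error is zero. If $\gamma=0$, take $\mu=\nu_01_{\{|x|>\delta\}}$ and $q_h=\nu_h1_{\{|x|>\delta\}}$ with $\delta=e^{-C'M}$. Then $\bar\mu\lesssim M$. Let $Q$ be the compound Poisson law with L\'evy density $\nu_{\theta_0+h}1_{\{|x|>\delta\}}$. Each of the two laws to be compared is $Q$ convolved with the law of a sum $Y$ of jumps of size at most $\delta$, and $\E|Y|\lesssim\delta$.

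Assume by symmetry that $(0,r)\subset S$. Then $Q$ has a compound Poisson factor with L\'evy density $f(x)=cx^{-1}1_{(\sqrt\delta,r)}(x)$. This factor has no jump with probability $(\sqrt\delta/r)^c$. Otherwise it contains a summand with density $f/\int f$, a function of total variation at most $C\delta^{-1/2}$. Hence
\[
\|Q*\delta_y-Q\|_{TV}\lesssim\delta^{c/2}+|y|\delta^{-1/2}.
\]
Integrating over the law of $Y$ gives the claim for $C'$ large.

\emph{Models I and II.} Take $\mu=\min(\nu_0,1)$, and let $m$ be a large integer. Write $\Psi_h(u)=\Lambda(e^{iu\cdot})$, where for $h=(b,\sigma^2,k)$
\[
\Lambda(g)=bg'(0)+\frac{\sigma^2}2g''(0)+\int\big(g(x)-g(0)-xg'(0)1_{\{\gamma\ge1\}}\big)\nu_h(x)\,dx .
\]
Let $J_0=\bar S\cap[-r,r]$. Divide the rest of $\bar S\cap[-m,m]$ into $O(m)$ intervals $J_l$, $l\ge1$, with lengths in $[r,1]$. Put
\[
\Lambda_l(g)=\int_{J_l}g\nu_h\ \ (l\ge1),\qquad\Lambda_\infty(g)=\int_{|x|>m}g\nu_h,\qquad\Lambda_0=\Lambda-\Lambda_\infty-\sum_{l\ge1}\Lambda_l .
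\]
Let $\mu_l$ be the essential infimum of $\mu$ on $J_l$. Then $\mu_0\ge c$ because $\gamma\ge-1$, and $\sum_l\mu_l\le C$. For $l\ge1$ the function $\omega$ is bounded on $J_l$ and varies there by a bounded factor. Together with Taylor's formula at the origin, this gives
\[
|\Lambda_l(g)|\lesssim\mu_l\|h\|_\infty\|g\|_{C^2(J_l)},\qquad l\ge0 .
\]

Let $p_{li}$ be the orthonormal Legendre polynomials on $J_l$, and define
\[
q_h=\sum_{l\ge0}1_{J_l}\sum_{i=0}^m\Lambda_l(p_{li})\,p_{li}.
\]
This map has rank $O(m^2)$. We have $\sup_{J_l}|p_{li}|\lesssim(i+1)^{1/2}$, and so $\|p_{li}\|_{C^2(J_l)}\lesssim(i+1)^{9/2}$ by Markov's inequality for polynomials. Therefore $|q_h|\lesssim m^6\|h\|_\infty\mu_l\le m^6\|h\|_\infty\mu$ on $J_l$.

By construction $\int_{J_l}gq_h=\Lambda_l(g)$ for all polynomials $g$ of degree at most $m$. For $|u|\le m/10$, a Taylor polynomial of degree $m$ approximates $e^{iu\cdot}$ in $C^2(J_l)$ to within $Cm^2(e/10)^m$. Also $|\Lambda_\infty(e^{iu\cdot})|\lesssim e^{-cm}\|h\|_\infty$. Summing over $l$ gives $|\Psi_h(u)-\hat q_h(u)|\lesssim e^{-cm}\|h\|_\infty$. Using this also at $u=0$, we get
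\[
|\Psi_h(u)-(\hat q_h(u)-\hat q_h(0))|\lesssim e^{-cm}\|h\|_\infty,\qquad|u|\le m/10 .
\]

Now take $m=\lceil C'M^{1/(\kappa\wedge1)}\rceil$. For large $M$ the bounds on $q_h$, on $\bar\mu$ and on the rank hold. Let $\|h\|_\infty\le M^{-D}$, so that $|q_h|\le\mu$. The characteristic functions of $P_{\theta_0+h}$ and $\Exp(q_h)*P_0$ differ by at most $Ce^{-cm}$ for $|u|\le m/10$. By \eqref{decay} and $\bar\mu\le C$, both are bounded by $Ce^{-c|u|^\kappa}$. Their densities therefore differ uniformly by at most $\varepsilon=C\exp(-cm^{\kappa\wedge1})$. Both laws have bounded first absolute moments, so their total variation distance is at most $\inf_R(2R\varepsilon+C/R)\lesssim\sqrt\varepsilon$. This is below $e^{-M}$ if $C'$ is large.
\end{proof}

\subsection{Construction of the score}

Fix $M$. Since $\mu\le\nu_0$, a variable $X_0\sim P_0$ can be written as $X'+\xi_1+\dots+\xi_\tau$. Here $\tau$ is Poisson with mean $\bar\mu$, the $\xi_i$ have density $\mu/\bar\mu$, and all these variables are independent. Conditioning on $\tau$ shows that
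\begin{equation}\label{mecke}
\frac{d(\mu^{*j}*P_0)}{dP_0}(x)=\E[\tau(\tau-1)\cdots(\tau-j+1)\,|\,X_0=x].
\end{equation}
So $s_h^M=d(H_{q_h}*P_0)/dP_0$ exists and is linear in $h$. It satisfies $|s_h^M|\le M^D\|h\|_\infty\E[\tau+\bar\mu\,|\,X_0]$, whence $\|s_h^M\|_8\lesssim M^{2D}\|h\|_\infty$.

Let $\|h\|_\infty=1$, $t=e^{-M/2}$ and $M'\in[M,M+1]$. Apply Lemma~\ref{lem:sur} at level $M'$ to $th$, and expand $\Exp(tq_h)$ to first order. This gives
\begin{equation}\label{diff}
\big\|t^{-1}(P_{\theta_0+th}-P_0)-s_h^{M'}P_0\big\|_{TV}\lesssim M^{4D}e^{-M/2}.
\end{equation}
The same bound follows for $\|s_h^M-s_h^{M'}\|_1$. By the inequality $\|\cdot\|_4\le\|\cdot\|_1^{1/7}\|\cdot\|_8^{6/7}$, the functions $s_h^M$ converge in $L^4(P_0)$ as $M\to\infty$. Their limit $Ah$ is linear in $h$, and for large $M$
\begin{equation}\label{scoreapprox}
\|Ah-s_h^M\|_4\le e^{-M/15}\|h\|_\infty .
\end{equation}
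Hence $A$ is bounded. Taking Fourier transforms in \eqref{diff} and letting $M\to\infty$ proves \eqref{score}. \qed

\section{Proofs of Propositions \ref{prop:cone} and \ref{prop:exp}}

\subsection{Proof of Proposition \ref{prop:cone}}

Apply Lemma~\ref{lem:sur} with $M=60N^2$. Write $H=H_{q_h}$ and $s=s_h^M$, and put
\[
\varepsilon=M^DN^{-B},\qquad W=3\bar\mu+M .
\]
Then $|q_h|\le\varepsilon\mu$, and $\varepsilon W\lesssim N^{4D-B}=N^{-7}$. Define the positive measure
\[
G=\sum_{j\ge1}\frac{\varepsilon^j}{j!}(\mu+\bar\mu\delta_0)^{*j},\qquad G(\R)=e^{2\varepsilon\bar\mu}-1\le3\varepsilon W .
\]
By \eqref{mecke} and the convexity of the exponential function,
\[
\Phi:=\frac{d(G*P_0)}{dP_0}=\E[e^{\varepsilon\bar\mu}(1+\varepsilon)^\tau-1\,|\,X_0]\le\varepsilon WF,\qquad F:=\E[e^{(\tau+\bar\mu)/W}\,|\,X_0].
\]
Jensen's inequality gives $\int F^WdP_0\le\E e^{\tau+\bar\mu}\le e^{3\bar\mu}$. Therefore
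\begin{equation}\label{Ftail}
\int_{\{F>3\}}F\,dP_0\le3^{1-W}e^{3\bar\mu}\le e^{1-M}.
\end{equation}

Write $\Exp(q_h)*P_0=(1+s+R)P_0$. Since $|H|\le\varepsilon(\mu+\bar\mu\delta_0)$, we have $|s|+|R|\le\Phi$. The key point is that the nonlinear part is a convolution of the linear part:
\[
RP_0=\sum_{j\ge2}\frac{H^{*j}*P_0}{j!}=\Big(\sum_{j\ge1}\frac{H^{*j}}{(j+1)!}\Big)*(sP_0).
\]
The measure in brackets is dominated by $G$. The Cauchy--Schwarz inequality gives
\[
R^2\le\Phi\cdot\frac{d\big(G*(s^2P_0)\big)}{dP_0}\qquad P_0\text{-almost surely}.
\]
Integrating over $\{F\le3\}$, where $\Phi\le3\varepsilon W$, we obtain
\begin{equation}\label{rel}
\|R\,1_{\{F\le3\}}\|_2\le\big(3\varepsilon W\,G(\R)\big)^{1/2}\|s\|_2\le3\varepsilon W\|s\|_2 .
\end{equation}

Lemma~\ref{lem:sur} gives $\|y-s-R\|_1\le e^{-M}$, and \eqref{scoreapprox} gives $\|Ah-s\|_2\le e^{-4N^2}$. Let $\mathcal X$ be the set on which $p_0>0$, $F\le3$, $|s|+|R|\le3\varepsilon W$ and
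\[
|y-s-R|+|Ah-s|\le e^{-2N^2}.
\]
By \eqref{Ftail} and Markov's inequality, $P_0(\mathcal X^c)\lesssim e^{-2N^2}$. Also
\[
P_\theta(\mathcal X^c)\le e^{-M}+\int_{\mathcal X^c}(1+F)\,dP_0\lesssim e^{-2N^2}.
\]
The two claimed inequalities follow from the definition of $\mathcal X$, from \eqref{rel} and from $\varepsilon W\lesssim N^{-7}$. \qed

\subsection{Proof of Proposition \ref{prop:exp}}

Take $\theta$, $y$ and $\mathcal X$ from Proposition~\ref{prop:cone}. Put $s=Ah$, $\rho=N^{-6}$ and $\varsigma^2=\|s\|_2^2+N^2/n$, and note that $e^{-N^2/2}\le\rho\varsigma^2$. Let
\[
g=(\log(1+y)-s)1_{\mathcal X}=\big(y-s-y^2/2+O(|y|^3)\big)1_{\mathcal X}.
\]
Proposition~\ref{prop:cone} gives
\[
\sup|g|\lesssim\rho,\qquad\|(y-s)1_{\mathcal X}\|_2\lesssim\rho\varsigma,\qquad\|y1_{\mathcal X}\|_2\lesssim\varsigma,\qquad\|g\|_2\lesssim\rho\varsigma .
\]
Since $\|s\|_4\le C$, the three quantities
\[
\int_{\mathcal X}y\,dP_0=P_0(\mathcal X^c)-P_\theta(\mathcal X^c),\qquad\int_{\mathcal X}s\,dP_0=-\int_{\mathcal X^c}s\,dP_0,\qquad\int_{\mathcal X^c}s^2dP_0
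\]
are all $O(e^{-N^2/2})$. It follows that $\int g\,dP_0=-\frac12\|s\|_2^2+O(\rho\varsigma^2)$. The same holds under $P_\theta$, because $|\int gy\,dP_0|\lesssim\rho\varsigma^2$. Moreover $\int g^2dP_\theta\le2\|g\|_2^2$.

By Bernstein's inequality, under either law and with probability at least $1-2e^{-N^2}$,
\[
\Big|\sum_ig(X_i)+\frac n2\|s\|_2^2\Big|\lesssim n\rho\varsigma^2+N\sqrt n\,\rho\varsigma+N^2\rho\lesssim\rho\,n\varsigma^2 .
\]
The left side equals $|L_n(h)-G_n(h)|$ when all $X_i$ lie in $\mathcal X$. This fails with probability at most $ne^{-N^2}$. \qed

\section{Proofs of Lemmas \ref{lem:dim} and \ref{lem:stab}}\label{sec:lemmas}

\subsection{Proof of Lemma \ref{lem:dim}}

It suffices to find a linear map $A':E\to L^2(P_0)$ of rank $d\le N/\log n$ with $\|(A-A')h\|_2\lesssim n^{-2}\|h\|_E$. Indeed, the singular value decomposition gives the best approximation of rank $d$ in Hilbert--Schmidt norm, so
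\[
\sum_{j>d}\lambda_j\le\sum_j\|(A-A')e_j\|_2^2=\int\|(A-A')\theta\|_2^2\,d\Gamma\lesssim n^{-4}.
\]
The consequence stated in the lemma follows from $\sum_j\log(1+n\lambda_j)\le d\log(1+n\lambda_1)+1/n$.

In Models I and II take $A'h=s_h^M$ with $M=30\log n$. The error bound is \eqref{scoreapprox}, and the rank is at most $(30\log n)^D\le N/\log n$.

In Model III, cover $\{x\in S:w(x)\ge n^{-2}\}$ by intervals of length at most $n^{-2/a}$. Replace $k$ by a Taylor polynomial of degree $a-1$ on each interval, and by its boundary value on each remaining half-line. The uniform error is at most $Cn^{-2}\|h\|_E$. Composing with $A$ gives $A'$, of rank $O(n^{2/a}\log n)$. This is at most $N/\log n$ since $N=n^{3/a_0}$. \qed

\subsection{Proof of Lemma \ref{lem:stab}}

(a) Let $h=(b,\sigma^2,k)$ and $t=K^{-1/2}$. Choose $\chi\in C_c^\infty((1,2))$ with $\int\chi=1$ and $\int y^j\chi(y)dy=0$ for $1\le j<a$. For $x\in S$ put
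\[
g(y)=\frac{\chi(\pm(y-x)/t)}{t\,\omega(y)} .
\]
We choose the sign so that $g$ is supported in the component of $S$ containing $x$, at distance at least $t$ from the origin. Taylor's formula gives
\[
\int g\nu_h=k(x)+O(t^aN).
\]
For every $j\ge0$ we have $\|g^{(j)}\|_{L^1}\le C_jt^{-j}w(x)^{-2}$, and hence $|\hat g(u)|\le C_jw(x)^{-2}(1+t|u|)^{-j}$. Since $g$ vanishes near the origin, Fourier inversion gives
\[
\int g\nu_h=\frac1{2\pi}\int\hat g(-u)\Psi_h(u)\,du .
\]
We split this integral at $|u|=K=t^{-2}$, and use $|\Psi_h(u)|\lesssim N(1+u^2)$ and $j=a+6$. With \eqref{NK} we find
\[
|k(x)|\lesssim w(x)^{-2}\big(t^{-1}n^{-1/5}+t^aN\big)\lesssim w(x)^{-2}N^{-3B-5}.
\]
Thus $|k(x)|\lesssim N^{-B-1}$ wherever $w(x)\ge N^{-B-2}$. On each remaining half-line $|k'|\le Nw$, so $k$ varies there by at most $CN^{-B-1}$. Finally $|b|+|\sigma^2|\lesssim|\Psi_h(1)|+\sup_S|k|$. Altogether $\|h\|_\infty\lesssim N^{-B-1}$, which proves the claim.

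(b) In Model III the functions $x\nu_0$ and $x^2\nu_0$ are bounded and integrable. Differentiating $\varphi_0=e^{\Psi_0}$ gives
\[
xP_0=(x\nu_0)*P_0,\qquad x^2P_0=(x^2\nu_0)*P_0+(x\nu_0)*(xP_0).
\]
So $x^2p_0$ is essentially bounded. Let $f=\Psi_h\varphi_0$, the Fourier transform of the measure $Ah\,P_0$. Then $\sup|f|\le\|Ah\|_2$, and by Plancherel's identity
\[
\|f'\|_{L^2}^2=2\pi\int x^2p_0^2\,(Ah)^2\,dx\lesssim\|Ah\|_2^2 .
\]
Also $\Psi_0'=i\,\widehat{x\nu_0}$ lies in $L^2$. Hence $\varphi_0\Psi_h'=f'-\Psi_0'f$ has $L^2$-norm at most $C\|Ah\|_2$. Since $\Psi_h'=i\,\widehat{x\nu_h}$, the claim follows from \eqref{decay}. \qed

\end{document}
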